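\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\Hess}{\nabla^2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Lane--Emden convexity up to the Sobolev exponent]{Transformed Convexity for Lane--Emden Equations on Spherical Domains up to the Sobolev Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Omega\subset\Sn$, $n\ge3$, be smooth and uniformly geodesically convex. Liang and Wang proved that the positive Dirichlet solutions of $-\Delta u=u^p$ on the component issuing from $p=1$ have strictly convex superlevel sets when $p\le 2n/(2n-3)$. We obtain this for all $1<p<(n+2)/(n-2)$ whenever the characteristic exponent of $\Omega$ lies outside $(n/500,500n)$. This includes every domain of inradius at most $1/(400n)$, however long. On arbitrary domains we raise the endpoint from $2$ to $5/2$ in dimension three, and by an amount independent of the domain in every dimension. The proofs allow the convexity exponent to depend on the point or on the direction.
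\end{abstract}
\keywords{Lane--Emden equation, strict convexity, geodesically convex domains, subcritical exponents}
\subjclass[2020]{35J60, 35B50, 53C21}
\maketitle

\section{Introduction and main results}

Let $(\Sn,g)$ be the unit sphere, $n\ge3$. Throughout, $\Omega\subsetneq\Sn$ is a smooth \emph{uniformly geodesically convex} domain: its closure is geodesically convex and its boundary has positive definite second fundamental form. We consider
\begin{equation}\label{eq:LE}
-\Delta u=u^p\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\qquad 1<p<p_S:=\frac{n+2}{n-2},
\end{equation}
and ask whether some decreasing function of $u$ has positive definite Hessian.

In Euclidean convex domains, the first eigenfunction is log-concave by Brascamp and Lieb \cite{BL}. Lin \cite{Lin} proved that $u^{-(p-1)/2}$ is convex for planar ground states. Lee and V\'azquez \cite{LV} constructed a solution with this property in every dimension and for every subcritical $p$. Uniqueness of the positive solution in the plane was recently established in \cite{BCDT,CLPZZ}; it is open in higher dimensions.

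On the sphere, Lee and Wang \cite{LeeWang} proved log-concavity of the first eigenfunction. Grossi, Provenzano and Raom \cite{GPR} treated \eqref{eq:LE} on $\mathbb S^2$ for $p\le3$. The closest work to ours is that of Liang and Wang \cite{LW}. They show that $\Hess(u^{-(p-1)/3})>0$ on the component of solutions issuing from $p=1$, provided that
\[
1<p\le p_n^*:=\frac{2n}{2n-3}.
\]
This is less than three eighths of the subcritical interval. For example, $p_3^*=2$, while $p_S=5$ on $\mathbb S^3$. The restriction comes from a curvature term which changes sign at $p_n^*$.

We now state our results. For an interval $I=(1,p_S)$ or $I=(1,\bar p]$ with $\bar p<p_S$, let $\mathscr S_I\subset I\times C_0(\overline\Omega)$ be the set of pairs $(p,u)$ solving \eqref{eq:LE}. For $p$ near $1$ the solution is unique and these pairs form a curve \cite{LW}. Let $\mathscr K_I$ be the component of $\mathscr S_I$ containing that curve. It projects onto $I$ (Lemma~\ref{lem:global}), so the statements below provide a solution for every $p\in I$. The \emph{characteristic exponent} $\alpha$ of $\Omega$ is defined through its first Dirichlet eigenvalue by
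\[
\lambda_1=\alpha(\alpha+n-1),\qquad\alpha>0.
\]
Since $\overline\Omega$ lies in an open hemisphere \cite[Lemma 4.2]{LW}, we have $\alpha>1$.

\begin{theorem}\label{thm:main}
Let $I=(1,p_S)$. Every $(p,u)\in\mathscr K_I$ has the following properties in $\Omega$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.9em]
\item If $\alpha\ge500n$, then $\Hess\bigl(u^{-(p-1)/2}\exp(\lambda_1u^{-1/(2n)})\bigr)>0$.
\item If $\operatorname{diam}\Omega\le1/2000$, then $\Hess(u^{-(p-1)/2})>0$.
\item If $\alpha\le n/500$, then $\Hess\log u<0$. Moreover, $u$ is nondegenerate and $\mathscr K_I$ is the graph of a continuous map on $I$.
\end{enumerate}
\end{theorem}

A convex domain of inradius $\rho$ has $\lambda_1\ge\pi^2/(4\rho^2)$ \cite{Kasue}. Hence (i) applies whenever $\rho\le1/(400n)$, with no restriction on the diameter. Part (iii) applies to domains close to a hemisphere when $n>500$. The constants have not been optimized; what matters is that they are independent of $n$, $p$ and the shape of $\Omega$.

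Our second result imposes no size condition.

\begin{theorem}\label{thm:all}
Let $\Omega$ be any smooth uniformly geodesically convex domain.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.9em]
\item If $n=3$ and $I=(1,5/2]$, then $\Hess(u^{-(p+5)/3})>0$ for every $(p,u)\in\mathscr K_I$.
\item For each $n\ge3$ there is $\delta_n>0$, independent of $\Omega$, such that $\Hess(u^{-(p-1)/2})>0$ for every $(p,u)\in\mathscr K_I$ with $I=(1,p_n^*+\delta_n]$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:geo}
In every case of Theorems~\ref{thm:main} and \ref{thm:all}, $u$ has exactly one critical point, which is a nondegenerate maximum. Each set $\{u>t\}$, $0<t<\max u$, is smooth and uniformly geodesically convex.
\end{corollary}

The natural goal is the conclusion of Theorem~\ref{thm:main}(ii) on every uniformly convex domain, and we do not reach it. When $n/500<\alpha<500n$ we have only Theorem~\ref{thm:all}, where $\delta_n$ is small. For $p\le p_n^*$, the power $(p-1)/3$ of \cite{LW} is stronger than the transforms in Theorem~\ref{thm:main}(i),(ii) and Theorem~\ref{thm:all}. As in \cite{LW}, nothing is claimed about other components.

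The proofs follow the continuity method of Caffarelli and Friedman \cite{CF} and extend the Schur-complement estimate of \cite{LW}. Barriers depending on the point were used for linear problems by Khan, Saha and Tuerkoen \cite{KST}. Here it is the convexity exponent that varies. For Theorem~\ref{thm:main}(i) it is a supersolution built from $u$ and the first eigenfunction, and its strictness absorbs the curvature term. For Theorem~\ref{thm:all} it depends on the direction, and we retain an off-diagonal term that was discarded in \cite{LW}.

Section~\ref{sec:local} contains the local estimate and Section~\ref{sec:global} the continuation argument. The two theorems are proved in Sections~\ref{sec:sub} and \ref{sec:all}.

\section{A spherical Hessian inequality with variable exponent}\label{sec:local}

For a solution of \eqref{eq:LE}, put
\[
a=p-1,\quad m=n-1,\quad w=-\log u,\quad f=u^a=e^{-aw},\quad Q=|\nabla w|^2,\quad L=\Delta-2\ip{\nabla w}{\nabla\,\cdot}.
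\]
Then $\Delta w=Q+f$ and $Lw=f-Q$. Given a function $\psi(x,P)$, define on the unit tangent bundle
\[
Z_\psi(x,e)=\Hess w(e,e)+\psi(x,dw(e)).
\]
If $\varphi'>0$ and $\varphi''\ge0$, the chain rule shows that
\begin{equation}\label{eq:transform}
Z_\psi>0\ \text{ and }\ \psi\le\varphi'(w)P^2\quad\Longrightarrow\quad\Hess e^{\varphi(w)}>0.
\end{equation}

\begin{lemma}\label{lem:touch}
Let $\psi=\beta P^2+2\gamma P-s$, where $\gamma,s$ are constants, and either $\beta$ is constant or $\beta\in C^2$ and $\gamma=s=0$. Suppose that $Z_\psi$ has the local minimum $0$ at $(x_*,e_1)$. At that point, put $P=dw(e_1)$, $R=Q-P^2$ and
\begin{gather*}
h=\beta P+\gamma,\qquad \mu=\gamma P-s,\qquad J=1+\gamma^2+\beta s,\\
T=(1+\beta)Q+f+(n+1)\gamma P-ns,\qquad N=mP+(mh-2P)\mu+(2h-aP)f,\\
H=2\mu(\mu-2hP+mh^2-m)+2(2mh-P)P-2J\psi,\qquad C=a^2P^2+a\psi-6ahP+6h^2-2.
\end{gather*}
Then
\begin{equation}\label{eq:S}
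S:=H+fC+P^2L\beta\ge0.
\end{equation}
If $\beta$ is constant, then also
\begin{equation}\label{eq:TS}
TS\ge2N^2+2J^2R.
\end{equation}
\end{lemma}

\begin{proof}
Complete $e_1$ to an orthonormal frame that is parallel along geodesics from $x_*$. Let $A=\Hess w$, and let $i,j$ range over $2,\dots,n$. The curvature identities of the sphere \cite[Lemma 2.1]{LW} give
\begin{equation}\label{eq:comm}
\begin{gathered}
\nabla_1A_{1j}=\nabla_jA_{11}+w_j,\qquad \Delta w_1=(\Delta w)_1+mP,\\
\Delta A_{11}=(\Delta w)_{11}+2nA_{11}-2\Delta w,\qquad
Q_{11}=2|Ae_1|^2+2\ip{\nabla w}{\nabla A_{11}}+2R.
\end{gathered}
\end{equation}
We will use $\psi=\mu+hP$ and $J=1+h^2-\beta\psi$.

Let $Z(x,z)$ be the value of $Z_\psi$ at the unit vector in the direction $e_1+\sum z_je_j$. At $(x_*,0)$, the vanishing of $Z$ and of its first derivatives gives
\begin{equation}\label{eq:first}
A_{11}=-\psi,\qquad A_{1j}=-hw_j,\qquad \nabla A_{11}=-2hAe_1-P^2\nabla\beta.
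\end{equation}
Thus $Ae_1=-\mu e_1-h\nabla w$. The second derivatives are $Z_{z_iz_j}=2B_{ij}$ and $Z_{x_kz_j}=2D_{kj}$, where
\[
B_{ij}=A_{ij}+\beta w_iw_j+\mu\delta_{ij},\qquad
D_{kj}=\nabla_kA_{1j}+(P\beta_k+\beta A_{1k})w_j+hA_{kj}.
\]
We have $B\ge0$ and $\operatorname{tr}B=Q+f+\psi+\beta R+m\mu=T$. Restrict $Z$ to the graph $z_j=\lambda x_j+\nu w_j(x_*)x_1$, in normal coordinates and with $\lambda,\nu\in\mathbb R$. Its Laplacian at $x_*$ is nonnegative. Since $\sum B_{ij}w_iw_j\le TR$, this yields
\begin{equation}\label{eq:second}
0\le\Delta_xZ+4\lambda\sum_jD_{jj}+2\lambda^2T+4\nu\sum_jw_jD_{1j}+2\nu^2TR.
\end{equation}

We evaluate the terms. First,
\[
\Delta_xZ=\Delta A_{11}+2h\Delta w_1+2\beta|Ae_1|^2+P^2\Delta\beta+4P\ip{\nabla\beta}{Ae_1}.
\]
Here $\Delta w_1=2\ip{Ae_1}{\nabla w}+(m-af)P$ and $f_{11}=f(a^2P^2+a\psi)$. Insert \eqref{eq:comm} and \eqref{eq:first}, and note that $\mu\nabla\beta=0$ by hypothesis. The result is
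\begin{align*}
\Delta_xZ={}&2(1+\beta)(\psi^2+h^2R)+2hP(m-af)-2P^2-2n\psi\\
&+f(a^2P^2+a\psi-2)+P^2L\beta-4hP\ip{\nabla\beta}{\nabla w}.
\end{align*}
Next, $\sum_j\nabla_jA_{1j}=\Delta w_1-\nabla_1A_{11}$, and so
\[
\sum_jD_{jj}=N-hT+P\ip{\nabla\beta}{\nabla w}.
\]
Adding these expressions, we find that the terms in $R$ cancel and
\[
\Delta_xZ+4h\sum_jD_{jj}+2h^2T=S.
\]
The choice $\lambda=h$, $\nu=0$ in \eqref{eq:second} proves \eqref{eq:S}.

If $\beta$ is constant, \eqref{eq:comm} and \eqref{eq:first} give $D_{1j}=(1+h^2-\beta\psi)w_j=Jw_j$. With $\lambda=h+\lambda'$, inequality \eqref{eq:second} becomes
\[
0\le S+4\lambda'N+2\lambda'^2T+(4\nu J+2\nu^2T)R .
\]
Minimizing over $\lambda'$ and $\nu$ gives \eqref{eq:TS}. If $T=0$, the inequality forces $N=JR=0$, so \eqref{eq:TS} holds in that case too.
\end{proof}

For $\gamma=s=0$ we have $S=P^2\mathcal E(\beta)-2f$, where
\begin{equation}\label{eq:E}
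\mathcal E(\beta):=(4n-6)\beta-2+(2\beta-a)(3\beta-a)f+L\beta .
\end{equation}
Since $f>0$, we obtain the following.

\begin{corollary}\label{cor:strict}
The function $Z_{\beta P^2}$ cannot have the local minimum $0$ over a point where $\mathcal E(\beta)\le0$.
\end{corollary}

The constant choice $\beta=a/3$ recovers the condition $p\le p_n^*$.

\section{The first eigenfunction and global continuation}\label{sec:global}

\subsection{Concavity of the first eigenfunction}
Let $\phi_1>0$ be the first eigenfunction, normalized by $\max\phi_1=1$, and put $\ell=\phi_1^{1/\alpha}$. The concavity in the next lemma is known; see \cite[proof of Theorem 1.8]{Gap}. We recall the argument.

\begin{lemma}\label{lem:ell}
In $\Omega$ we have
\[
\Hess\ell\le-\ell g,\qquad \ell^2+|\nabla\ell|^2\ge1,\qquad -\Delta\ell\ge(\alpha-1)(\ell^2+|\nabla\ell|^2).
\]
\end{lemma}

\begin{proof}
The cone over $\Omega$ in $\mathbb R^{n+1}$ is convex. Its intersection with the ball of radius $\rho$ has first eigenfunction $j(r/\rho)r^\alpha\phi_1$, where $j$ is a normalized Bessel function with $j(0)=1$. This function is log-concave \cite{BL}. Letting $\rho\to\infty$ shows that $r^\alpha\phi_1$ is log-concave. Hence $F=r\ell$ is positive, one-homogeneous and has convex superlevel sets, so it is concave. This is the first inequality.

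If $\ell(x_1)=1$, concavity and homogeneity give $1=F(x_1)\le DF(x)\cdot x_1\le|DF(x)|$, which is the second. The third follows from $\ell\le1$ and $-\Delta\ell=(\alpha+n-1)\ell+(\alpha-1)|\nabla\ell|^2/\ell$.
\end{proof}

\subsection{Propagation along the component}
We use two facts from \cite{LW}.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=2.9em]
\item For $p$ close to $1$, problem \eqref{eq:LE} has a unique solution $u_p$. It is nondegenerate, and $u_p/\max u_p\to\phi_1$ in $C^2(\overline\Omega)$ as $p\downarrow1$ \cite[Lemma 3.1, Propositions 3.4 and 3.5]{LW}.
\item Solutions are uniformly bounded for $p$ in any compact subset of $(1,p_S)$ \cite[Proposition 3.8]{LW}.
\end{enumerate}
Testing the equation with $\phi_1$ gives
\begin{equation}\label{eq:test}
\int_\Omega u^p\phi_1=\lambda_1\int_\Omega u\phi_1,\qquad\text{hence}\qquad\max f\ge\lambda_1.
\end{equation}
By (F2), \eqref{eq:test} and elliptic estimates, the part of $\mathscr S_I$ over a compact set of exponents is compact in $I\times C^2(\overline\Omega)$.

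\begin{lemma}\label{lem:global}
The component $\mathscr K_I$ projects onto $I$.
\end{lemma}

\begin{proof}
We argue as in \cite[Proposition 3.10]{LW}. Take $p_0$ near $1$ and $p_1\in I$ with $p_1>p_0$. For $p\in[p_0,p_1]$, all nonzero fixed points of the compact map $u\mapsto(-\Delta)^{-1}u_+^p$ lie in one bounded open annulus of $C_0(\overline\Omega)$ that avoids the origin. By (F1) the degree on this annulus is $\pm1$ at $p_0$. The Leray--Schauder continuation theorem gives a connected set of solutions joining $(p_0,u_{p_0})$ to $\{p=p_1\}$.
\end{proof}

\begin{proposition}\label{prop:cont}
To each $(p,u)\in\mathscr S_I$ and each maximum point $x_0$ of $u$, assign a continuous function $\psi\ge0$ on $\Omega\times\mathbb R$. Suppose that $\psi$ depends continuously on $(p,u,x_0)$, locally uniformly. Suppose also that, whenever $Z_\psi\ge0$ everywhere, we have $Z_\psi>0$ everywhere and $u$ has only one maximum point. Then $Z_\psi>0$ for every $(p,u)\in\mathscr K_I$.
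\end{proposition}

\begin{proof}
Consider a $C^2$-compact family of positive functions that vanish on $\partial\Omega$ with nonzero normal derivative. On $\partial\Omega$, uniform convexity makes $-\Hess u$ positive definite on $\ker du$. By compactness, there is $M$ such that $M\,du\otimes du-\Hess u>0$ in a common boundary collar. Shrink the collar so that $u\le1/M$ there. Then
\[
u^2\Hess w=du\otimes du-u\Hess u>0
\]
in the collar, and so $Z_\psi>0$ there.

Let $\mathscr G\subset\mathscr S_I$ be the set on which $Z_\psi>0$ for every choice of $x_0$. If $(p_j,u_j)\to(p,u)$ in $\mathscr S_I$, the convergence holds in $C^2(\overline\Omega)$, and maximum points of $u_j$ subconverge to a maximum point of $u$. Along the subsequence, the functions $Z_\psi$ converge uniformly over compact subsets of $\Omega$. Together with the collar estimate, this shows that $\mathscr G$ is open. The hypothesis shows that it is closed.

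Lemma~\ref{lem:ell} gives $-\Hess\log\phi_1\ge\alpha g$. By (F1) and the collar estimate, $-\Hess\log u_p>0$ in $\Omega$ for $p$ near $1$. Thus $\mathscr G$ meets $\mathscr K_I$, and therefore contains it.
\end{proof}

In each application below, $Z_\psi>0$ makes a decreasing function of $u$ strictly convex. Uniqueness of the maximum point is then automatic, and it suffices to exclude zeros of $Z_\psi$ when $Z_\psi\ge0$.

\section{The whole subcritical range}\label{sec:sub}

\subsection{Domains with large characteristic exponent}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Set
\[
\sigma=\frac1{2n},\qquad \Lambda=\frac{\alpha-1-2n}{\sigma},\qquad
t=\Bigl(\frac{\Lambda}{2f}\Bigr)^{\sigma/a},\qquad X=te^{\ell}.
\]
Then $\sigma\Lambda\ge497n$ and $1\le\Lambda/2\le n\alpha\le\lambda_1/500$. Since $\log X=\sigma w+\ell+\text{const}$, Lemma~\ref{lem:ell} gives
\begin{equation}\label{eq:LX}
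\frac{LX}{X}=\sigma f+\Delta\ell+\frac{|\nabla\ell|^2}{\sigma}-\frac{1-\sigma}{\sigma}|\nabla\log X|^2\le\sigma(f-\Lambda).
\end{equation}
Fix a continuous function $\tau=\tau(a)\in[0,1]$ with $\tau=0$ for $a\le\sigma$ and $\tau=1$ for $a\ge1/n$. Define
\[
y=\frac{\tau X}{100},\qquad \beta=a\Bigl(\frac25+y\Bigr),\qquad\text{so that}\qquad\frac{\tau t}{100}\le y\le\frac{\tau t}{36}.
\]
We claim that $\mathcal E(\beta)\le0$ in $\Omega$. Considering $a\le1/n$ and $a\ge1/n$ separately, we have
\begin{equation}\label{eq:tau}
(4n-6)\tfrac25a-2\le\tfrac85na\tau .
\end{equation}
Hence \eqref{eq:E} and \eqref{eq:LX} give
\begin{equation}\label{eq:Ebound}
\mathcal E(\beta)\le\tfrac85na\tau+4nay+a^2G(y)f+a\sigma y(f-\Lambda),\qquad
G(y)=6y^2-\frac y5-\frac1{25}.
\end{equation}
If $a\le\sigma$, then $\tau=y=0$ and the claim follows. Otherwise put $k=a/\sigma>1$, so that $f=\frac12\Lambda t^{-k}$.

\emph{Case $t\le1$.} Here $f\ge\Lambda/2$ and $y\le1/36$, so $G(y)\le-1/25$. Therefore
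\[
\mathcal E(\beta)\le2na-\Bigl(\frac1{25}-\frac1{36}\Bigr)a^2f\le a\Bigl(2n-\frac{11}{1800}\sigma\Lambda\Bigr)<0.
\]

\emph{Case $t>1$.} Here $f<\Lambda/2$ and $\tau\le100y$. The first two terms of \eqref{eq:Ebound} total at most $164nay$, and the last is at most $-\frac12a\sigma y\Lambda$. The third is positive only if $y>1/10$. In that event $t>3.6>e$, so $kt^{1-k}\le1$ and
\[
a^2G(y)f\le6a^2y\,\frac t{36}\,\frac\Lambda2\,t^{-k}=\frac{a\sigma y\Lambda}{12}\,kt^{1-k}\le\frac{a\sigma y\Lambda}{12}.
\]
Thus $\mathcal E(\beta)\le ay\bigl(164n-\frac5{12}\sigma\Lambda\bigr)\le0$, and the claim is proved.

For $a>\sigma$ we have $t\le\lambda_1u^{-\sigma}$, and $a<4/(n-2)\le24\sigma$ always. So in all cases
\[
\beta\le\frac a2+\sigma\lambda_1u^{-\sigma}=\varphi'(w),\qquad\text{where }\varphi(w)=\frac{aw}2+\lambda_1e^{\sigma w}.
\]
Apply Corollary~\ref{cor:strict}, Proposition~\ref{prop:cont} with $\psi=\beta P^2$, and \eqref{eq:transform}.
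\end{proof}

\subsection{Domains of small diameter}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Let $d=\operatorname{diam}\Omega$, and let $r$ be the distance from a maximum point $x_0$ of $u$. Since $\Delta r\ge m\cot d$ in $\Omega$, integration against the square of a test function gives $\lambda_1\ge\frac14m^2\cot^2d$. Hence $\alpha\ge500n$, and the preceding proof applies. Keep its notation, put $\kappa=1/48$, and define
\[
y_2=\frac1{36}+\kappa\Bigl(\frac rd\Bigr)^{\kappa}\le\frac1{20},\qquad
\beta_2=a\Bigl(\frac25+\tau y_2\Bigr),\qquad \psi=\min\{\beta,\beta_2\}P^2 .
\]
Suppose that $Z_\psi\ge0$. Then $v=u^{-9a/20}$ is convex.

Assume that $Z_\psi$ vanishes over a point $x$. If $\beta\le\beta_2$ at $x$, then $Z_{\beta P^2}\ge Z_\psi$ has the minimum $0$ there, contrary to Corollary~\ref{cor:strict}. So $y>\tau y_2$ at $x$, which forces $t>1$. By \eqref{eq:test},
\[
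f(x)<\frac\Lambda2\le\frac{f(x_0)}{500},\qquad\text{hence}\qquad \frac{v(x_0)}{v(x)}\le500^{-9/20}<\frac1{16}.
\]
In particular $x\ne x_0$. Convexity along the geodesic from $x_0$ gives $r\partial_rv\ge\frac{15}{16}v$ at $x$. Using $a<4/(n-2)$, we get
\[
2r\partial_rw\ge\frac{25}{6a}>(1+2\kappa)(n-2).
\]
Consequently
\[
Lr^\kappa=\kappa r^{\kappa-2}\bigl(\kappa-1+mr\cot r-2r\partial_rw\bigr)\le-(n-2)\kappa^2r^{\kappa-2},
\]
and $L\beta_2\le-a\tau(n-2)\kappa^3d^{-2}\le-12na\tau$. Also $(4n-6)\beta_2-2\le\frac95na\tau$ by \eqref{eq:tau}, and $a/3<\beta_2<a/2$. So $\mathcal E(\beta_2)\le0$ at $x$, again contrary to Corollary~\ref{cor:strict}.

Proposition~\ref{prop:cont} and \eqref{eq:transform} with $\varphi=aw/2$ complete the proof.
\end{proof}

\subsection{Domains with small characteristic exponent}

\begin{lemma}\label{lem:apriori}
If a solution of \eqref{eq:LE} is log-concave, then $\max f\le p^{n+\alpha}\lambda_1$.
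\end{lemma}

\begin{proof}
Use polar coordinates about a maximum point. Along each ray, the functions $\log u$, $\ell$ and $\sin r$ are concave. Therefore
\[
u(r/p)^p\ge(\max f)\,u(r),\qquad \phi_1(r/p)\ge p^{-\alpha}\phi_1(r),\qquad \sin(r/p)\ge p^{-1}\sin r .
\]
The substitution $r\mapsto r/p$ gives $\int_\Omega u^p\phi_1\ge p^{-n-\alpha}(\max f)\int_\Omega u\phi_1$. Now use \eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Since $\alpha>1$, we have $n>500$. Hence $an\le4.02$, $p^{n+\alpha}\le e^{4.03}<56.3$ and $\lambda_1\le1.002\,n^2/500$. If $\Hess w\ge0$, Lemma~\ref{lem:apriori} yields
\begin{equation}\label{eq:fat}
a^2\max f<2,\qquad a\max f<n/2 .
\end{equation}
Then $\mathcal E(0)=-2+a^2f<0$. Corollary~\ref{cor:strict} and Proposition~\ref{prop:cont} with $\psi=0$ give $\Hess w>0$ on $\mathscr K_I$.

Suppose that $u\zeta\ne0$ solves the linearized Dirichlet problem, and put $d\omega=u^2dV_g$. Then $L\zeta=-af\zeta$, and integration by parts gives
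\[
\int|\nabla\zeta|^2d\omega=a\int f\zeta^2d\omega,\qquad\int f\zeta\,d\omega=0.
\]
We have $\operatorname{Ric}+2\Hess w\ge mg$. The Bakry--\'Emery Poincar\'e inequality, applied on the convex superlevel sets of $u$ and passed to the limit, therefore gives
\[
m\int(\zeta-\bar\zeta)^2d\omega\le\int|\nabla\zeta|^2d\omega\le a\int f(\zeta-\bar\zeta)^2d\omega,
\]
where $\bar\zeta$ is the $\omega$-mean of $\zeta$. As $\zeta$ is not constant, this contradicts \eqref{eq:fat}. So $u$ is nondegenerate. By the implicit function theorem, the projection $\mathscr K_I\to I$ is a proper local homeomorphism. It is therefore a covering, and it has one sheet by (F1).
\end{proof}

\section{Arbitrary uniformly convex domains}\label{sec:all}

\subsection{A barrier depending on the direction}
Let $\beta=a/3$. For constants $k,P_1>0$, put $\gamma=kP_1$, $s=kP_1^2$ and
\[
\psi(P)=\begin{cases}(\beta+k)P^2,&|P|\le P_1,\\ \beta P^2+2\gamma|P|-s,&|P|\ge P_1.\end{cases}
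\]
Then $0\le\psi\le(\beta+k)P^2$. By \eqref{eq:transform}, $Z_\psi>0$ implies $\Hess(u^{-\beta-k})>0$. In view of Proposition~\ref{prop:cont}, we suppose that $Z_\psi\ge0$ has a zero and seek a contradiction. Reversing the unit vector if necessary, we may assume $P\ge0$.

If $P\le P_1$, Lemma~\ref{lem:touch} applies to $bP^2\ge\psi$ with $b=\beta+k$. In this \emph{inner case}, $J=1$ and
\begin{equation}\label{eq:inner}
\begin{gathered}
H=2\bigl((2n-3)b-1\bigr)P^2,\qquad C=3k(2k-\beta)P^2-2,\\
N=P\bigl(m+(2k-\beta)f\bigr),\qquad T=(1+b)Q+f .
\end{gathered}
\end{equation}
If $P>P_1$, the lemma applies to $\beta P^2+2\gamma P-s$. In this \emph{outer case}, $0<\mu<\gamma P$, and expansion gives
\begin{equation}\label{eq:outer}
\begin{aligned}
\tfrac12H={}&-\beta\gamma(2-m\beta)P^3+\bigl[((2n-3)\beta-1)(1+\gamma^2)+\beta s(2-n\beta)\bigr]P^2\\
&+\gamma\bigl[(n-3)(1+\gamma^2)-2n\beta s\bigr]P+s\bigl[n+(1+\beta)s-(n-2)\gamma^2\bigr],\\
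C={}&6\gamma^2-2-3\beta s,\qquad N=mP+(mh-2P)\mu+(2\gamma-\beta P)f .
\end{aligned}
\end{equation}
In both cases $S=H+fC\ge0$, and \eqref{eq:TS} holds.

\subsection{Dimension three}

\begin{proof}[Proof of Theorem~\ref{thm:all}\textup{(i)}]
Here $m=2$ and $0<\beta\le1/2$. Take $k=2$ and $P_1=0.2$, so that $\gamma=0.4$, $s=0.08$ and $\beta+k=(p+5)/3$.

\emph{Inner case.} By \eqref{eq:inner}, $C<0$ and $H\le13P^2\le0.52$. Since $S\ge0$ and $f>0$, we have $P>0$. Then
\[
TS\le3.5\cdot0.52\,Q+13P^2f<2R+2P^2(2+3.5f)^2\le2R+2N^2,
\]
which contradicts \eqref{eq:TS}.

\emph{Outer case.} Put $\delta=1-2\beta\in[0,1)$ and $c=1.6\beta(1-\beta)\le0.4$. Formula \eqref{eq:outer} becomes $C=-1.04-0.24\beta$ and
\[
H=cP^2(3-P)-\delta(2.32+2.16\beta)P^2-0.192(1-\delta)P+0.16(2.92+0.08\beta).
\]
Since $P>0.2$, we have $0.192P\le0.96P^2$. Therefore
\[
H\le cP^2(3-P)-0.192P+0.48-\delta P^2 .
\]
This is negative for $P\ge3$. So $P<3$, and
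\begin{equation}\label{eq:H0}
H\le H_0-\delta P^2,\qquad H_0:=0.4P^2(3-P)-0.192P+0.48 .
\end{equation}
The first term of $H_0$ is at most $0.8$ on $[0,1]$ and at most $1.6$ on $[1,3]$. Hence $S\le H_0\le1.888$.

On the other hand, $2J^2/(1+\beta)=2(1.16+0.08\beta)^2/(1+\beta)$ is decreasing on $[0,1/2]$, with minimum $1.92$. Thus $(1+\beta)S\le2J^2$. Write $T=T_1+(1+\beta)R$, where
\[
0<T_1=(1+\beta)P^2+1.6P-0.24+f\le1.5P^2+1.6P-0.24+f .
\]
Then \eqref{eq:TS} gives $T_1S\ge2N^2$. Since $2(N-T_1/3)^2\ge0$, it follows that
\begin{equation}\label{eq:lin}
0\le S-\tfrac43N+\tfrac29T_1 .
\end{equation}
From \eqref{eq:outer}, using $\mu<0.4P$ and $P<3$,
\begin{align*}
N&=2P-(P-0.8)(0.4P-0.08)-\delta P\mu+(0.8-\beta P)f\\
&\ge-0.4P^2+2.4P-0.064-0.4\delta P^2+(0.8-3\beta)f .
\end{align*}
Insert this, \eqref{eq:H0} and the bound for $T_1$ into \eqref{eq:lin}. The terms in $\delta$ total $-\frac7{15}\delta P^2\le0$. The coefficient of $f$ is $3.76\beta-\frac{424}{225}$, which is negative because $3.76\beta\le1.88$. What remains gives
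\[
0\le-0.4P^3+2.07P^2-3P+0.52<-(P-0.2)(0.4P^2-1.99P+2.602).
\]
The quadratic factor has negative discriminant, so the right side is negative. This is the desired contradiction.
\end{proof}

\subsection{All dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:all}\textup{(ii)}]
Let $\varepsilon>0$ be small in terms of $n$, and put $\delta_n=3\varepsilon^2$. Then $\beta\le1/(2n-3)+\varepsilon^2$ and $m\beta\le1$. Take $k=\beta/2$ and $P_1=\varepsilon$, so that $\beta+k=a/2$. Below, $M$ denotes constants depending only on $n$.

\emph{Inner case.} Here $C=-2$, $N=mP$ and $H\le2P^2$. So $0<f\le P^2$ and $T\le3Q$. Hence $TS\le6\varepsilon^2Q<2Q\le2N^2+2R$, contrary to \eqref{eq:TS}.

\emph{Outer case.} Here $\gamma=\beta\varepsilon/2$, $s<\gamma P$ and $C\le-1$. By \eqref{eq:outer},
\[
0<f\le H\le-\beta^2\varepsilon P^3+\bigl((4n-6)\beta-2+M\varepsilon^2\bigr)P^2+M\varepsilon P .
\]
If $\beta\le1/(4n-6)$, the coefficient of $P^2$ is at most $-1/2$. Otherwise $\beta$ is bounded below and that coefficient is at most $M\varepsilon^2$. In either event $P\le M$ and $f\le H\le M\varepsilon P$. It follows that $S\le M\varepsilon$ and $N\ge(m-M\varepsilon)P\ge P$. Since $\varepsilon<P$, we also have $T\le MQ$. Thus $TS\le M\varepsilon Q<2Q\le2N^2+2J^2R$ for small $\varepsilon$, contrary to \eqref{eq:TS}.
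\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geo}]
In every case there is a smooth $\Psi$ with $\Psi'<0$ such that $v=\Psi(u)$ satisfies $\Hess v>0$. The functions $u$ and $v$ have the same critical points, and strict convexity along geodesics allows only one. At that point $\Hess u=\Hess v/\Psi'(u)<0$. The sets $\{u>t\}$ are regular sublevel sets of $v$. They are therefore convex, and their boundaries have second fundamental form $\Hess v/|\nabla v|>0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCDT} D. Bartolucci, P. Cosentino, R. Dutta and P.-D. Thizy, \emph{Uniqueness of positive solutions of the planar Lane--Emden equation on bounded convex domains}, arXiv:2612.01713.
\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.
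\bibitem{CF} L. A. Caffarelli and A. Friedman, \emph{Convexity of solutions of semilinear elliptic equations}, Duke Math. J. 52 (1985), 431--456.
\bibitem{CLPZZ} H.-G. Chen, P. Luo, S. Peng, F. Zhong and Y. Zhou, \emph{Uniqueness of positive solutions of the Lane--Emden equation in smooth convex planar domains}, arXiv:2611.39692.
\bibitem{GPR} Grossi, Provenzano and Raom, work on the Lane--Emden problem in convex domains of $\mathbb S^2$ (2026), as reported in \cite[Section 1]{LW}.
\bibitem{Kasue} A. Kasue, \emph{On a lower bound for the first eigenvalue of the Laplace operator on a Riemannian manifold}, Ann. Sci. \'Ecole Norm. Sup. 17 (1984), 31--44.
\bibitem{KST} G. Khan, S. Saha and M. Tuerkoen, \emph{Concavity properties of solutions of elliptic equations under conformal deformations}, arXiv:2403.03200.
\bibitem{LV} K.-A. Lee and J. L. V\'azquez, \emph{Parabolic approach to nonlinear elliptic eigenvalue problems}, Adv. Math. 219 (2008), 2006--2028.
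\bibitem{LeeWang} Y.-I. Lee and A.-N. Wang, \emph{Estimate of $\lambda_2-\lambda_1$ on spheres}, Chinese J. Math. 15 (1987), 95--97.
\bibitem{LW} X. Liang and W. Wang, \emph{Transformed convexity for Lane--Emden equations and torsion on spherical domains}, arXiv:2610.17012.
\bibitem{Lin} C.-S. Lin, \emph{Uniqueness of least energy solutions to a semilinear elliptic equation in $\mathbb R^2$}, Manuscripta Math. 84 (1994), 13--19.
\bibitem{Gap} \emph{A sharp fundamental gap estimate on spheres in terms of the principal eigenvalue}, arXiv:2612.27658.
\end{thebibliography}
\end{document}
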